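\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\CSL}{\mathsf{CSL}}
\newcommand{\ODRT}{\mathsf{ODRT}}

\title{A short proof of Carlson-Simpson's lemma in $\ACA_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Ordered Variable Word theorem, the Higher-order Carlson-Simpson Lemma and the Open Dual Ramsey theorem hold in $\ACA_0$, the last two in each fixed dimension. All three come from one construction, which uses the Hales-Jewett theorem, a lemma on thick sets of words, and one application of K\"onig's lemma.
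\end{abstract}

\maketitle

\section{Introduction}

Carlson and Simpson~\cite{CS} based their dual form of Ramsey's theorem on infinitary extensions of the Hales-Jewett theorem. In reverse mathematics, one asks how elementary the proofs of these extensions can be made. Miller and Solomon~\cite{MS} showed that $\WKL_0$ does not prove the Ordered Variable Word theorem, and Liu, Monin and Patey~\cite{LMP} proved it in $\ACA_0$ for binary alphabets. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} proved it in $\ACA_0$ for all finite alphabets, and deduced the Higher-order Carlson-Simpson Lemma and the Open Dual Ramsey theorem in $\ACA_0^+$. Recently, Liu and Patey~\cite{LP} gave another proof of the first result, and lowered the bound for the other two to $\ACA_0$ by a forcing argument.

We obtain the bound $\ACA_0$ for all three theorems from a single combinatorial construction. The bounds are those of \cite{ALMP,LP}; the contribution of this paper is the proof. The only partition theorem taken for granted is the finite Hales-Jewett theorem.

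\subsection{Variable words}

Let $A$ be a finite alphabet, possibly empty, let $x_0,x_1,\dots$ be variables not in $A$, and put $A_m=A\cup\{x_0,\dots,x_{m-1}\}$. An \emph{$m$-variable word} over $A$ is a finite word over $A_m$ in which all $m$ variables occur, with their first occurrences in increasing order. The set of these words is written $A^{<\omega,m}$, so $A^{<\omega,0}=A^{<\omega}$. An \emph{$\omega$-variable word} is an infinite word defined in the same way with all the variables. It is \emph{ordered} if, for each $j$, all occurrences of $x_j$ precede those of $x_{j+1}$.

Let $v$ be an $m$-variable word, $m\le\omega$, and let $t$ be a word of length $|t|\le m$, which may contain variables. To form $v[t]$, cut $v$ just before the first $x_{|t|}$, making no cut if $|t|=m$, and then replace each $x_j$ by $t(j)$.

\begin{theorem}[Ordered Variable Word theorem~\cite{CS}]\label{thm:ovw}
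For every finite alphabet $A$ and every finite coloring $f$ of $A^{<\omega}$, there is an ordered $\omega$-variable word $W$ over $A$ such that $f$ is constant on $\{W[t]:t\in A^{<\omega}\}$.
\end{theorem}

We call this statement $\OVW$.

\subsection{Higher-order variable words}

The next statement, called $\CSL^n$, colors words which contain variables. Its solution need not be ordered.

\begin{theorem}[Higher-order Carlson-Simpson Lemma~\cite{CS}]\label{thm:csl}
For every finite alphabet $A$ and every finite coloring $f$ of $A^{<\omega,n}$, there is an $\omega$-variable word $W$ over $A$ such that $f$ is constant on $\{W[t]:t\in A^{<\omega,n}\}$.
\end{theorem}

For $1\le\alpha\le\omega$, let $(\omega)^\alpha$ be the space of partitions of $\omega$ into $\alpha$ non-empty blocks. For $X\in(\omega)^\omega$, let $(X)^n$ be the set of coarsenings of $X$ with $n$ blocks. The following statement is called $\ODRT^n$.

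\begin{theorem}[Open Dual Ramsey theorem~\cite{CS}]\label{thm:odrt}
If finitely many open sets cover $(\omega)^n$, then one of them contains $(X)^n$ for some $X\in(\omega)^\omega$.
\end{theorem}

We show that $\ACA_0$ proves $\OVW$, and that it proves $\CSL^n$ and $\ODRT^n$ for each standard $n$. As in~\cite{ALMP}, the alphabet and the number of colors are quantified inside the theory.

\subsection{Earlier proofs}

The two proofs of $\OVW$ in~\cite{ALMP} use piecewise syndetic sets with Brown's lemma, and sets of positive upper density. Each rests on a finite theorem of Dodos, Kanellopoulos and Tyros~\cite{DKT}. The step to higher order then applies $\OVW$ infinitely many times, which accounts for the bound $\ACA_0^+$.

The proof of $\OVW$ in \cite[Section~2]{LP} starts from the Hales-Jewett theorem and follows Towsner's method of half-matches and full-matches~\cite{Tow}; see also~\cite{BLP}. At each stage it finds a new infinite variable word, by weak K\"onig's lemma and $\Pi^1_2$-induction. Coded $\omega$-models and the formalized low basis theorem keep the iteration inside $\ACA_0$. The proof of $\CSL^n$ in~\cite{LP} relies on a further forcing construction of low$_2$ solutions.

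We borrow from both papers. From \cite[Section~3]{ALMP} we take thick sets, and the plan of building a tree inside a thick set so as to contradict a finite theorem. From \cite{Tow,LP} we take the plan of keeping finitely many stems, coloring each tail by a stem which fits it, and choosing among the stems by K\"onig's lemma.

The simplification comes from Lemma~\ref{lem:thick}, which produces a full-match whose tails form a thick set \emph{defined from a single integer}. A stage of our construction is therefore just a finite sequence of integers. No partition regular notion of largeness is needed, and there are no intermediate infinite words whose complexity must be controlled. The lemma also allows the new variable to occur in the tails. For this reason the same construction gives the higher-order theorem, without forcing.

\subsection{Organization of the paper}

Section~\ref{sec:notation} collects the definitions. Section~\ref{sec:ovw} contains the construction and the proof of $\OVW$. We deduce $\CSL^n$ in Section~\ref{sec:csl} and $\ODRT^n$ in Section~\ref{sec:odrt}.

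\section{Notation and background}\label{sec:notation}

See Simpson~\cite{Sim} for the systems $\RCA_0$ and $\ACA_0$. The empty word is written $\epsilon$. If $v$ and $s$ are variable words and $x_j$ first occurs in $s$ at position $p$, then $x_j$ first occurs in $v[s]$ where $x_p$ first occurs in $v$. Hence $v[s]$ is a variable word with the same variables as $s$, and
\begin{equation}\label{eq:comp}
(v[s])[t]=v[s[t]]
\end{equation}
whenever the left side is defined.

\subsection{Lines}

A \emph{line} over a finite alphabet $B$ is a $1$-variable word $w$ over $B$. Its \emph{root} is $w[\epsilon]$, and its \emph{instances} are the words $w[b]$ for $b\in B$. Since $B$ may be one of the alphabets $A_m$, we write $z$ for the variable of a line, and $y_0,y_1,\dots$ for the variables of other variable words over $B$.

\begin{theorem}[Hales-Jewett~\cite{HJ,She}, $\RCA_0$]\label{thm:hj}
For every non-empty finite alphabet $B$ and every $r\ge1$, there is an $M$ such that every $r$-coloring of $B^M$ is constant on the instances of some line of length $M$.
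\end{theorem}

We will need the root to have that color too.

\begin{definition}
Let $\chi$ be a coloring of a subset of $B^{<\omega}$. A line is \emph{$\chi$-homogeneous} if its root and all its instances lie in the domain of $\chi$ and have the same color.
\end{definition}

\subsection{Thickness}

\begin{definition}
A set $T\subseteq B^{<\omega}$ is \emph{thick over $B$} if for every $n$ there is a $\sigma\in B^{<\omega}$ such that $u\sigma\in T$ for all $u\in B^n$. We abbreviate this last condition by $B^n\sigma\subseteq T$.
\end{definition}

This is slightly weaker than the notion in~\cite{ALMP}, which has $B^{\le n}$ in place of $B^n$. The case $n=0$ shows that a thick set is non-empty.

\section{A short proof of the Ordered Variable Word theorem in $\ACA_0$}\label{sec:ovw}

In this section we prove the following theorem. Its two parts have the same proof. The first gives $\OVW$, and the second will give $\CSL^n$.

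\begin{theorem}[$\ACA_0$]\label{thm:main}
Let $f$ be a map from the finite variable words over $A$ to $\omega$ which is bounded on each $A^{<\omega,m}$. Consider the equation
\begin{equation}\label{eq:goal}
f(W[x_0\cdots x_{j-1}t])=f(W[x_0\cdots x_{j-1}]).
\end{equation}
\begin{enumerate}
\item Some ordered $\omega$-variable word $W$ over $A$ satisfies \eqref{eq:goal} for all $j$ and all $t\in A^{<\omega}$.
\item Some $\omega$-variable word $W$ over $A$ satisfies \eqref{eq:goal} for all $j$ and all $t\in A_j^{<\omega}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ovw}
$\ACA_0\vdash\OVW$.
\end{corollary}
\begin{proof}
Extend the given coloring by $0$ to the words which contain a variable, and take $j=0$ in (1).
\end{proof}

We start by adding the root to the Hales-Jewett theorem. The result is known \cite[Section~4]{DKT}. The argument below is a finite form of the dichotomy in \cite{Tow,LP}, where one either finds a match or loses a color.

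\begin{lemma}[$\RCA_0$]\label{lem:root}
For every non-empty finite alphabet $B$ and every $r\ge1$, there is an $N$ such that every $r$-coloring of $B^{\le N}$ has a homogeneous line.
\end{lemma}
\begin{proof}
For $r=1$, take $N=1$. Suppose that $N$ works for $r$. Put $d=N+1$, and let $M$ be given by Theorem~\ref{thm:hj} for the alphabet $B^d$ and $r+1$ colors. We show that $dM$ works for $r+1$.

Let $\chi$ be an $(r+1)$-coloring of $B^{\le dM}$. Identify $B^{dM}$ with $(B^d)^M$, take a line given by Theorem~\ref{thm:hj}, and replace each occurrence of its variable by $y_0\cdots y_{d-1}$. This yields a $d$-variable word $v$ over $B$ and a color $i$ such that $\chi(v[s])=i$ for all $s\in B^d$. If $\chi(v[s])=i$ also for some $s\in B^{\le N}$, then the line $v[sz^{d-|s|}]$, whose root is $v[s]$, is $\chi$-homogeneous. Otherwise $s\mapsto\chi(v[s])$ takes at most $r$ values on $B^{\le N}$. It then has a homogeneous line $t$, and $v[t]$ is $\chi$-homogeneous by~\eqref{eq:comp}.
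\end{proof}

The next lemma is the heart of the proof. Its case $C=B\cup\{z\}$ says that homogeneous lines are abundant among all lines, in the spirit of the theorem of Furstenberg and Glasner~\cite{FG} on arithmetic progressions.

\begin{lemma}[$\ACA_0$]\label{lem:thick}
Let $T$ be thick over $B$, let $\chi$ be a finite coloring of $T$, and let $C$ be either $B$ or $B\cup\{z\}$. Then for some $L$, the set
\[
T_L=\{u\in C^{<\omega}: wu\text{ is $\chi$-homogeneous for some line $w$ over $B$ of length $L$}\}
\]
is thick over $C$.
\end{lemma}
\begin{proof}
If $B$ is empty, then $T=\{\epsilon\}$, every line is homogeneous, and $L=1$ works. So let $B$ be non-empty, and suppose that no $T_L$ is thick. Then for each $L$ there is a least number $n(L)$ such that
\begin{equation}\label{eq:spoil}
\text{for every $\tau\in C^{<\omega}$ there is a $g\in C^{n(L)}$ with $g\tau\notin T_L$.}
\end{equation}
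Let $N$ be given by Lemma~\ref{lem:root} for $B$ and the number of colors of $\chi$. We build an $N$-variable word $v$ over $B$ such that
\begin{itemize}
\item[(a)] $v[s]\in T$ for every $s\in B^{\le N}$;
\item[(b)] $v[t]$ is not $\chi$-homogeneous for any line $t$ of length at most $N$.
\end{itemize}
This will be a contradiction. Indeed, by (a), $s\mapsto\chi(v[s])$ colors all of $B^{\le N}$, so it has a homogeneous line $t$, and then $v[t]$ is $\chi$-homogeneous by~\eqref{eq:comp}.

The word will have the shape
\[
v=\sigma_0\;y_0G_0\sigma_1\;y_1G_1\sigma_2\;\cdots\;y_{N-1}G_{N-1}\sigma_N,
\]
where $\sigma_i$ is a word over $B$ and $G_i$ is a word over $B\cup\{y_i\}$. We divide $G_i$ into consecutive \emph{slots}, one for each line $t$ of length at most $N$ whose last $z$ is at position $i$.

\emph{From left to right, choose the words $\sigma_i$ and the lengths of the slots.} A slot with $L$ positions to its left gets length $n(L)$. If $\sigma_i$ has $p$ positions to its left, use thickness to choose it with $B^p\sigma_i\subseteq T$. For $s\in B^i$ we will have $v[s]\in B^p\sigma_i$, so (a) holds however the slots are filled.

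\emph{From right to left, fill the slots.} Each slot of $G_i$ receives a word over $C$, with $z$ renamed $y_i$. Suppose we have reached the slot of $t$, which lies in $G_i$ and has $L$ positions to its left. The part $\tau$ of $v[t]$ to the right of this slot is already determined. It is a word over $C$: this is clear if $z\in C$, and if $C=B$ it holds because the slots then contain no variable and $t$ has no $z$ after position $i$. Fill the slot with a word $g$ given by \eqref{eq:spoil} for $\tau$. Since $t(i)=z$, whatever is later written to the left, we will have $v[t]=wg\tau$ for some line $w$ of length $L$. As $g\tau\notin T_L$, the line $v[t]$ is not $\chi$-homogeneous. This gives (b).
\end{proof}

It remains to iterate Lemma~\ref{lem:thick}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), let $B_m=A$ for all $m$. For (2), let $B_m=A_m$ for all $m$.

The \emph{faces} of an $(m+1)$-variable word are the $m$-variable words obtained from it either by cutting before the first $x_m$, or by replacing $x_m$ throughout by a letter of $B_m$. Call every $0$-variable word \emph{stable}, and call an $(m+1)$-variable word \emph{stable} if its faces are stable and all have the same value under $f$.

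For a sequence $\lambda=(L_0,\dots,L_{m-1})$, let $V_\lambda$ be the finite set of words $w_0\cdots w_{m-1}$ in which each $w_j$ is a line over $B_j$, of length $L_j$, with variable $x_j$. These are $m$-variable words over $A$. Call $\lambda$ \emph{good} if the set
\[
R_\lambda=\{u\in B_m^{<\omega}: vu\text{ is stable for some }v\in V_\lambda\}
\]
is thick over $B_m$. The empty sequence is good, since in that case $R_\lambda=A^{<\omega}$.

\smallskip
\emph{Claim 1: every good $\lambda=(L_0,\dots,L_{m-1})$ has a good extension $\lambda^\frown L$.}
Color each $u\in R_\lambda$ by $\chi(u)=(v,f(vu))$, where $v$ is the least element of $V_\lambda$ such that $vu$ is stable. This is a finite coloring. Let $L$ be given by Lemma~\ref{lem:thick} for $B=B_m$, $z=x_m$ and $C=B_{m+1}$. If $u\in T_L$, then for some line $w$ of length $L$, the line $wu$ is $\chi$-homogeneous, say with color $(v,i)$. This implies that the faces of $vwu$ are all stable with value $i$. So $vwu$ is stable, and $vw\in V_{\lambda^\frown L}$. Thus $R_{\lambda^\frown L}$ contains the thick set $T_L$, which proves the claim.

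\smallskip
Stability is primitive recursive in $f$, so goodness is $\Pi^0_2$ in $f$, and the set of good sequences exists by arithmetical comprehension. Taking the least $L$ at each step, we get an infinite sequence $L_0,L_1,\dots$ whose initial segments are all good.

Consider the finitely branching tree whose level $m$ consists of the words $v\in V_{(L_0,\dots,L_{m-1})}$ such that $v[x_0\cdots x_{j-1}]$ is stable for every $j<m$, ordered by the prefix relation. Level $m$ is non-empty: by goodness some $vu$ is stable, and the words $v[x_0\cdots x_{j-1}]$ for $j<m$ are iterated faces of $vu$. K\"onig's lemma gives an $\omega$-variable word $W=w_0w_1\cdots$ such that $W[x_0\cdots x_{m-1}]$ is stable for every $m$. In case (1), $x_j$ occurs only in $w_j$, so $W$ is ordered.

\smallskip
\emph{Claim 2: $W$ satisfies \eqref{eq:goal} for all $j$ and all $t\in B_j^{<\omega}$.}
We may assume that $t$ is non-empty, say $t=b_j\cdots b_{m-1}$. In the stable word $W[x_0\cdots x_{m-1}]$, replace $x_{m-1}$ by $b_{m-1}$, then $x_{m-2}$ by $b_{m-2}$, and so on, for all variables of index greater than $j$. Each step passes to a face, so $W[x_0\cdots x_jb_{j+1}\cdots b_{m-1}]$ is stable. The two words in \eqref{eq:goal} are faces of this word, so they have the same value.
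\end{proof}

\begin{remark}
The piecewise syndetic form of $\OVW$ in \cite[Section~3]{ALMP} follows from Corollary~\ref{cor:ovw}. There one is given $P=S\cap T$ and $k$ such that every $u\in A^{<\omega}$ has some $\tau\in A^{\le k}$ with $\tau u\in S$, and every $n$ has some $\sigma$ with $A^{\le n}\sigma\subseteq T$. Build $V=\sigma_0x_0\sigma_1x_1\cdots$ with $A^{\le k+p}\sigma_i\subseteq T$, where $p$ is the number of positions to the left of $\sigma_i$. Color $t\in A^{<\omega}$ by the least $\tau\in A^{\le k}$ such that $\tau V[t]\in S$. If $W$ is an ordered solution with color $\tau$, then $U=\tau V[W]$ is ordered and $U[t]\in P$ for all $t\in A^{<\omega}$. The density form is a different theorem, which we do not treat.
\end{remark}

\begin{remark}
The sequence $L_0,L_1,\dots$ is computable from $f''$, so every set of PA degree over $f''$ computes a suitable $W$. For $\OVW$, the forcing of~\cite{LP} gives finer information, such as low$_2$ solutions and the conservation theorem of Patey~\cite{Pat}. Our argument does not recover these results.
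\end{remark}

\section{A short proof of the Higher-order Carlson-Simpson Lemma in $\ACA_0$}\label{sec:csl}

We follow the usual induction through prehomogeneous words, which goes back to Carlson and Simpson~\cite{CS}; see also \cite{DFSW,ALMP}. In those papers a prehomogeneous word is the limit of infinitely many applications of the zero-dimensional theorem. Here it comes from one application of Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:csl-aca}
For every $n\in\omega$, $\ACA_0\vdash\CSL^n$.
\end{theorem}
\begin{proof}
We use induction on $n$, outside the theory. The case $n=0$ follows from Corollary~\ref{cor:ovw}. Assume $\CSL^n$, and let $f$ be a finite coloring of $A^{<\omega,n+1}$. For an $m$-variable word $v$, let $F(v)$ be the code of the finite table
\[
\langle f(v[s]) : s\in A^{<\omega,n+1},\ |s|=m\rangle .
\]
Then $F$ is bounded on each $A^{<\omega,m}$. Let $W$ be given by Theorem~\ref{thm:main}(2) for $F$.

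For $t\in A^{<\omega,n+1}$, let $t^-\in A^{<\omega,n}$ be the part of $t$ before the first $x_n$. We claim that $W$ is prehomogeneous, that is,
\begin{equation}\label{eq:prehom}
f(W[t])=f(W[t^-x_n])\qquad\text{for all }t\in A^{<\omega,n+1}.
\end{equation}
Put $s=t^-x_n$ and $m=|s|$. The word $s$ is a prefix of $t$ which contains all its variables, so $t=(x_0\cdots x_{m-1}u)[s]$ for some $u\in A_m^{<\omega}$. By the choice of $W$, the $m$-variable words $W[x_0\cdots x_{m-1}u]$ and $W[x_0\cdots x_{m-1}]$ have the same table. By~\eqref{eq:comp}, their entries at $s$ are $f(W[t])$ and $f(W[s])$. This proves~\eqref{eq:prehom}.

Apply $\CSL^n$ to the coloring $g(r)=f(W[rx_n])$ of $A^{<\omega,n}$, to get a solution $U$ with color $i$. For every $t\in A^{<\omega,n+1}$ we have $U[t]^-=U[t^-]$, so by \eqref{eq:comp} and \eqref{eq:prehom},
\[
f\bigl((W[U])[t]\bigr)=f\bigl(W[U[t]]\bigr)=g(U[t^-])=i .
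\]
Thus $W[U]$ is a solution for $f$.
\end{proof}

\section{A short proof of the Open Dual Ramsey theorem in $\ACA_0$}\label{sec:odrt}

The reduction of open colorings to colorings of finite words is known; Dzhafarov, Flood, Solomon and Westrick~\cite{DFSW} carried it out over $\RCA_0$. We give the few lines that are needed here.

Number the blocks of a partition of $\omega$ in the order of their least elements, and identify the partition with the infinite word which has $x_j$ at the positions of block $j$. Then $(\omega)^\omega$ consists of the $\omega$-variable words over the empty alphabet, and $(\omega)^n$ consists of the infinite words over $\{x_0,\dots,x_{n-1}\}$ with a prefix in $\emptyset^{<\omega,n}$. Moreover $(X)^n=\{X[p]:p\in(\omega)^n\}$. An open set is coded by a set $O$ of finite words, and its members are the partitions with a prefix in $O$.

\begin{theorem}
For every $n\ge1$, $\ACA_0\vdash\ODRT^n$.
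\end{theorem}
\begin{proof}
Let $O_0,\dots,O_{\ell-1}$ code open sets which cover $(\omega)^n$. Call a finite word \emph{decided} if it has a prefix in some $O_i$. If $r\in\emptyset^{<\omega,n}$, then $rx_0x_0\cdots\in(\omega)^n$, so $rx_0^k$ is decided for all large $k$. Define
\[
V=x_0\,x_0^{k_0}\;x_1\,x_0^{k_1}\;x_2\,x_0^{k_2}\cdots
\]
by choosing each $k_m$ in turn so large that $V[s]$ is decided for all $s\in\emptyset^{<\omega,n}$ of length $m+1$. This is possible because there are finitely many such $s$ and each begins with $x_0$, so that $V[s]=rx_0^{k_m}$ for an $n$-variable word $r$ which does not depend on $k_m$.

Color $s\in\emptyset^{<\omega,n}$ by the least $i$ such that $V[s]$ has a prefix in $O_i$. Theorem~\ref{thm:csl-aca} gives a solution $W$ with some color $i$. Let $X=V[W]$. Any $p\in(\omega)^n$ has a prefix $s\in\emptyset^{<\omega,n}$, and $X[p]$ extends $X[s]=V[W[s]]$, which has a prefix in $O_i$. So $(X)^n$ lies in the open set coded by $O_i$.
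\end{proof}

\end{document}
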